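# A complete dichotomy for Subset Vertex Cover on H-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph $G$ and a set $T\subseteq V(G)$, Subset Vertex Cover asks for a smallest vertex set that meets every edge with an end in $T$. Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen classified its complexity on $H$-free graphs except for three infinite families of graphs $H$. We settle all remaining cases. The problem is solvable in polynomial time, even with vertex weights, if $H$ is an induced subgraph of $P_6+sP_2$ for some $s\ge 0$, and it is NP-complete otherwise. In particular, Maximum Weight Independent Set is solvable in polynomial time on $(P_6+sP_2)$-free graphs for every fixed $s$. This was open already for $(P_4+P_2)$-free graphs.

## 1. Introduction

Let $G=(V,E)$ be a graph and let $T\subseteq V$. A *$T$-vertex cover* is a set of vertices containing an end of every edge that is incident with $T$. **Subset Vertex Cover** asks whether there is a $T$-vertex cover of at most a given size. In the weighted version, the vertices have nonnegative rational weights and we minimise total weight. The case $T=V$ is Vertex Cover, whose weighted version is equivalent to Maximum Weight Independent Set (MWIS).

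A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $P_t$ for the path on $t$ vertices, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$.

### Previous results

Brettell, Johnson, Paesani and Paulusma [4] introduced Subset Vertex Cover and solved it in polynomial time on $(sP_1+P_4)$-free graphs. They asked for its complexity on $P_5$-free graphs.

The best previous classification is due to Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen [5]. They gave polynomial-time algorithms for $sP_2$-free graphs and for $(sP_1+P_2+P_3)$-free graphs. They proved NP-completeness for claw-free graphs and for $2P_3$-free graphs. Up to isolated vertices of $H$, they left open exactly these cases:

- $H=P_3+sP_2$ with $s\ge2$;
- $H=P_4+sP_2$ with $s\ge1$;
- $H=P_t+sP_2$ with $t\in\{5,6\}$ and $s\ge0$.

MWIS is known to be polynomial on $P_5$-free graphs [12], on $P_6$-free graphs [10], and on graphs excluding a fixed disjoint union of claws [3]. As noted in [5], the cases $H=P_t+sP_2$ with $t\in\{4,5,6\}$ and $s\ge1$ were open even for Vertex Cover. For that special case, quasi-polynomial algorithms were known [8, 15].

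### New results

**Theorem 1.** *Let $H$ be a graph. If $H$ is an induced subgraph of $P_6+sP_2$ for some $s\ge0$, then weighted Subset Vertex Cover is solvable in polynomial time on $H$-free graphs. Otherwise Subset Vertex Cover is NP-complete on $H$-free graphs.*

The hardness part was known. The algorithm is new and resolves every open case listed above. Its first ingredient is of independent interest.

**Theorem 2.** *Fix $s\ge0$. Given a $(P_6+sP_2)$-free graph $G$, one can compute in polynomial time a family of vertex sets, each inducing a $P_6$-free graph, such that every independent set of $G$ is contained in one of them. Consequently, MWIS is solvable in polynomial time on $(P_6+sP_2)$-free graphs.*

Section 3 proves Theorem 2. Section 4 proves a covering lemma for tree decompositions. We use that lemma in Section 5 to reduce Subset Vertex Cover to $P_6$-free graphs, and again in Section 6 to solve the $P_6$-free case.

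The main external tool is the theorem of Grzesik, Klimošová, Pilipczuk and Pilipczuk [10], which we use as a black box. We also borrow the following ideas.

- Section 3 is inspired by Farber's argument for $2P_2$-free graphs [6] and its extension by Lozin and Mosca [13].
- The reduction to a bipartite problem when $T$ is independent appears in [5].
- In Section 6 we list candidates for the components of a solution and assemble them by MWIS. This strategy was used for Odd Cycle Transversal by Agrawal et al. [1]. It relies on the blob graphs of Gartland et al. [9].
- Distinguishing connected sets by whether their complement is connected, via modules, follows [10, 11].

## 2. Preliminaries

For $X\subseteq V$, let $N[X]$ consist of $X$ and all neighbours of its vertices, and let $N(X)=N[X]\setminus X$. We identify components with their vertex sets. Two sets are *anticomplete* if they are disjoint and no edge joins them.

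A vertex $a\notin X$ is *mixed* on $X$ if it has both a neighbour and a non-neighbour in $X$. If $G[X]$ is connected, there is then an edge $bb'$ of $G[X]$ with $ab\in E$ and $ab'\notin E$. A *module* is a nonempty set on which no vertex is mixed. It is *proper* if it is not the whole vertex set.

Put $H_s=P_6+sP_2$ and $U=V\setminus T$. A set $I\subseteq V$ is *feasible* if every vertex of $I\cap T$ is isolated in $G[I]$. The feasible sets are exactly the complements of $T$-vertex covers, so we seek a feasible set of maximum weight.

For $\Omega,Z\subseteq V$, write
$$\operatorname{Del}(\Omega,Z)=(\Omega\setminus Z)\cup N(Z).$$

We use three published results.

**Fact A** (Grzesik et al. [10, Theorems 1 and 2 of the arXiv version]). *MWIS is solvable in polynomial time on $P_6$-free graphs. Moreover, given a $P_6$-free graph $G$, one can compute in polynomial time a family $\mathcal F(G)$ of vertex sets with the following property. For every maximal independent set $I$, some minimal chordal completion of $G$ adds no edge incident with $I$ and has all its maximal cliques in $\mathcal F(G)$.*

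We use the second part as follows. *For every independent set $I$, there is a tree decomposition of $G$ whose bags all belong to $\mathcal F(G)$ and each contain at most one vertex of $I$.* To see this, extend $I$ to a maximal independent set and take a clique tree of the completion.

**Fact B** (Gallai [7]). *If a graph on at least two vertices and its complement are both connected, then its maximal proper modules partition its vertex set.*

**Fact C.** *Subset Vertex Cover is NP-complete on $H$-free graphs if $H$ contains a cycle [2, 16], an induced claw [5], or an induced $2P_3$ [5].*

We also use two standard facts. First, MWIS on bipartite graphs is solvable in polynomial time by a minimum cut computation. Second, if a family of subtrees of a tree has no $k$ pairwise disjoint members, then some set of at most $k-1$ nodes meets all its members.

## 3. Independent sets in $H_s$-free graphs

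A vertex *touches* an edge $uv$ if it lies in $N[\{u,v\}]$. For a $k$-tuple of edges $\mathbf e=(e_1,\dots,e_k)$, with repetitions allowed, define
$$\Lambda(\mathbf e)=\{x\in V:\ x\text{ touches }e_i\text{ for at most one index }i\}.$$
A vertex set is *$k$-rigid in $G$* if it is not contained in $\Lambda(\mathbf e)$ for any $\mathbf e\in E^k$. Supersets of $k$-rigid sets are $k$-rigid.

**Lemma 3.** *Let $s\ge1$ and $k\ge 2s+5$. If $G$ is $H_s$-free, then $G[\Lambda(\mathbf e)]$ is $H_{s-1}$-free for every $\mathbf e\in E^k$.*

*Proof.* An induced copy of $H_{s-1}$ in $\Lambda(\mathbf e)$ has $2s+4<k$ vertices. Hence some $e_i$ is touched by none of them. The copy together with $e_i$ induces $H_s$. ∎

If $I$ is $k$-rigid, then every edge $e$ is touched by a vertex of $I$, since otherwise $I\subseteq\Lambda(e,\dots,e)$. Thus $G-N[I]$ is edgeless, which gives the following observation.

> **(R)** A $k$-rigid independent set $I$ is contained in exactly one maximal independent set, namely $V\setminus N(I)$.

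**Lemma 4.** *Fix $s\ge0$ and $k\ge2s+5$. Given an $H_s$-free graph $G$, one can compute in polynomial time a family of independent sets that includes every $k$-rigid maximal independent set of $G$.*

*Proof.* We use induction on $s$, keeping $k$ fixed. If $G$ is edgeless, output $V$. Assume that $G$ has an edge, and let $I$ be a $k$-rigid maximal independent set.

*The case $s=0$.* For $u\in V\setminus I$, put $S_u=\{u\}\cup(N(u)\cap I)$. By maximality, there is an edge $e_u$ from $u$ to $I$. The vertices of $I$ that touch $e_u$ are exactly those of $N(u)\cap I$. No $k$ of the sets $S_u$ are pairwise disjoint, since the corresponding edges would contradict rigidity.

Take a tree decomposition for $I$ from Fact A. Each $S_u$ is connected, so the nodes whose bags meet $S_u$ form a subtree. No $k$ of these subtrees are pairwise disjoint. Hence some union $\Omega$ of at most $k-1$ bags meets every $S_u$.

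Put $Z=\Omega\cap I$, so $|Z|\le k-1$. Every $u\notin I$ lies in $\Omega\setminus Z$ or has a neighbour in $Z$. Therefore
$$I=V\setminus\operatorname{Del}(\Omega,Z).$$
We enumerate all unions $\Omega$ of at most $k-1$ members of $\mathcal F(G)$ and all sets $Z$ of at most $k-1$ vertices. We output those sets $V\setminus\operatorname{Del}(\Omega,Z)$ that are independent.

*The case $s\ge1$.* Let $I'$ be an inclusion-minimal $k$-rigid subset of $I$. It is nonempty because $G$ has an edge. Choose $v\in I'$. By minimality, $I'\setminus\{v\}\subseteq\Lambda(\mathbf e)$ for some $\mathbf e\in E^k$. The graph
$$G'=G[\Lambda(\mathbf e)\setminus N[v]]$$
contains $I'\setminus\{v\}$, and it is $H_{s-1}$-free by Lemma 3.

The set $I'\setminus\{v\}$ is $k$-rigid in $G'$. Indeed, $v$ touches no edge of $G'$, so a tuple witnessing the contrary would also show that $I'$ is not $k$-rigid in $G$.

Let $J$ be a maximal independent set of $G'$ containing $I'\setminus\{v\}$. It is $k$-rigid in $G'$, so it belongs to the family computed inductively for $G'$. The set $J\cup\{v\}$ is independent and contains $I'$. Applying (R) to $I'$ and to $J\cup\{v\}$ gives
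$$I=V\setminus N(J\cup\{v\}).$$
There are polynomially many choices of $\mathbf e$, $v$ and $J$. We enumerate them and output the resulting sets that are independent. ∎

**Proof of Theorem 2.** For $s=0$, output $V$. For $s\ge1$, put $k=2s+5$. Output the family from Lemma 4, together with the families computed inductively for the graphs $G[\Lambda(\mathbf e)]$, $\mathbf e\in E^k$. These graphs are $H_{s-1}$-free by Lemma 3.

Every maximal independent set is either $k$-rigid or contained in some $\Lambda(\mathbf e)$, so it lies in an output set. For fixed $s$ the running time is polynomial. To solve MWIS, apply Fact A to each output set and keep the best result. ∎

## 4. A covering lemma

An *arc* is an ordered pair $(a,b)$ with $ab\in E$. A vertex *covers* $(a,b)$ if it is adjacent to $a$. A vertex set covers a set of arcs if each arc is covered by one of its vertices. Two sets of arcs are *anticomplete* if their sets of ends are anticomplete.

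A *grouping* in a set $\mathcal E$ of arcs is a collection of pairwise anticomplete subsets of $\mathcal E$, called *groups*. The groups need not exhaust $\mathcal E$.

Let $m\ge1$. A set $I\subseteq V$ *$m$-controls* $\mathcal E$ if, for every grouping in $\mathcal E$, some set of at most $m$ vertices of $I$ covers all but at most $m$ of the groups. This property is preserved when $I$ is enlarged or $\mathcal E$ is shrunk.

**Lemma 5.** *Let $\mathcal E$ be a set of arcs with both ends in $W\subseteq V$, and suppose that $I\subseteq V$ $m$-controls $\mathcal E$. Put $c=(m+1)^3$. For every tree decomposition of $G[W]$, there are a union $\Omega$ of at most $c$ bags and a set $Z\subseteq I$ with $|Z|\le c$ such that every arc of $\mathcal E$ has an end in $\Omega$ or is covered by $Z$.*

*Proof.* Call a subset of $\mathcal E$ *light* if at most $m$ vertices of $I$ cover it, and *heavy* otherwise. By hypothesis, there are no $m+1$ pairwise anticomplete heavy sets.

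Root the decomposition. For a node $t$, let $B_t$ be its bag and let $W_t$ be the union of the bags in the subtree rooted at $t$. For a set $\mathcal D$ of arcs, let $\mathcal D[S]$ denote its arcs with both ends in $S$.

Start with $\mathcal D=\mathcal E$ and $\Omega=Z=\emptyset$. While $\mathcal D[W_t\setminus B_t]$ is heavy for some $t$, choose a deepest such $t$, with children $t_1,\dots,t_r$. The sets $W_{t_i}\setminus B_t$ are pairwise anticomplete and have union $W_t\setminus B_t$. So the sets $\mathcal D[W_{t_i}\setminus B_t]$ form a grouping with union $\mathcal D[W_t\setminus B_t]$. Perform these steps.

1. Add to $Z$ at most $m$ vertices of $I$ that cover all but at most $m$ of these groups.
2. For each exceptional group, with index $i$, add $B_{t_i}$ to $\Omega$. The set $\mathcal D[W_{t_i}\setminus B_{t_i}]$ is light by the choice of $t$. Add to $Z$ at most $m$ vertices of $I$ that cover it.
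3. Add $B_t$ to $\Omega$, and delete from $\mathcal D$ all arcs with an end in $W_t$.

The set $W_t\setminus B_t$ is anticomplete to $W\setminus W_t$. Hence a deleted arc either has an end in $B_t$ or has both ends in $W_t\setminus B_t$. In both cases it now has an end in $\Omega$ or is covered by $Z$. Also, the remaining arcs are anticomplete to the heavy set just found. So there are at most $m$ iterations.

When the loop stops, the remaining arcs with no end in the root bag form a light set. Add the root bag to $\Omega$, and add to $Z$ at most $m$ vertices of $I$ covering that set. In total we used at most $m(m+1)+1\le c$ bags and at most $m(m+m^2)+m\le c$ vertices. ∎

Both of our applications use the following form.

**Lemma 6.** *Let $I$ be feasible and let $G[W]$ be $P_6$-free. Let $I_0$ be an independent set with $I\cap T\subseteq I_0\subseteq I\cap W$. Let $\mathcal E$ be a set of arcs $(a,b)$ with $a,b\in W$ and $a\notin I$, and suppose that $I$ $m$-controls $\mathcal E$. Put $c=(m+1)^3$.*

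*Then there are a union $\Omega$ of at most $c$ members of $\mathcal F(G[W])$ and a set $Z\subseteq V$ with $|Z|\le2c$ such that $X=(T\cap W)\setminus\operatorname{Del}(\Omega,Z)$ satisfies:*

1. *$I\cap T\subseteq X$;*
2. *no arc $(a,b)\in\mathcal E$ has $a\in X$ and $b\in X\cup I_0$.*

*Proof.* Take a tree decomposition of $G[W]$ for $I_0$ from Fact A. Let $\Omega$ and $Z_1\subseteq I$ be given by Lemma 5. Put $Z=Z_1\cup(\Omega\cap I_0)$. Then $Z\subseteq I$ and $|Z|\le2c$.

A vertex of $I\cap T$ has no neighbour in $Z$, and it belongs to $Z$ whenever it belongs to $\Omega$. This proves (1).

Let $(a,b)\in\mathcal E$ with $a\in X$. Since $a\notin I$, we have $a\notin Z$. Hence $a\notin\Omega$ and $a$ has no neighbour in $Z$. In particular $b\notin Z$, and the arc is not covered by $Z_1$, so $b\in\Omega$. A vertex of $\Omega\setminus Z$ lies in neither $X$ nor $I_0$. This proves (2). ∎

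## 5. Reduction to $P_6$-free graphs

**Lemma 7.** *Let $s\ge1$ and $k=2s+5$. Let $G$ be $H_s$-free and let $I$ be a $k$-rigid feasible set. Then $I$ $2k$-controls the set $\mathcal E$ of all arcs $(a,b)$ with $b\in I\cap T$.*

*Proof.* For $e=(a,b)\in\mathcal E$, put $I_e=N(a)\cap I$. This is the set of vertices of $I$ that cover $e$. Since $a\notin I$ and $b$ has no neighbour in $I$, it is also exactly the set of vertices of $I$ that touch $ab$.

Suppose that some grouping violates the lemma. From now on we consider only arcs in its groups. Thus:

> $(*)$ For every $Z\subseteq I$ with $|Z|\le2k$, more than $2k$ groups contain an arc not covered by $Z$.

**Claim.** *For every arc $e$ there are a vertex $y\in I$ and at most two groups such that $y$ covers every arc $f$ outside these groups with $I_f\cap I_e\ne\emptyset$.*

Write $e=(a,b)$. Let $\mathcal D$ consist of the arcs $f$ outside the group of $e$ with $I_f\cap I_e\ne\emptyset$. If $\mathcal D=\emptyset$, take $y=b$ and the group of $e$.

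Otherwise, let $K$ be an inclusion-minimal subset of $I_e$ that covers $\mathcal D$, and choose $y\in K$. By minimality, some $f_1=(a_1,b_1)\in\mathcal D$ is covered by $y$ and by no other vertex of $K$. We show that $y$ and the groups of $e$ and $f_1$ satisfy the claim.

Suppose that $f_2=(a_2,b_2)\in\mathcal D$ lies outside the group of $f_1$ and is not covered by $y$. Choose $y'\in K$ covering $f_2$. The edges $ab$, $a_1b_1$ and $a_2b_2$ are pairwise anticomplete. Both $y$ and $y'$ are adjacent to $a$, so neither is an end of $f_1$ or $f_2$. By feasibility, neither is adjacent to $b_1$ or $b_2$. Also $ya_2,\,y'a_1\notin E$. So $G$ contains the induced $P_6$
$$b_1\,a_1\,y\,y'\,a_2\,b_2\quad\text{if }yy'\in E,\qquad\qquad b_1\,a_1\,y\,a\,y'\,a_2\quad\text{if }yy'\notin E.$$

Apply $(*)$ to $\{y,y'\}$. Since $2k\ge s+3$, we can choose $s$ arcs covered by neither vertex, from distinct groups other than those of $e,f_1,f_2$. Neither $y$ nor $y'$ touches the corresponding edges. These edges and the path therefore induce $H_s$, a contradiction. This proves the claim.

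Now choose arcs $e_1,\dots,e_k$ successively. Suppose that $e_1,\dots,e_{i-1}$ have been chosen, where $i\le k$. For these arcs the claim supplies, in total, at most $i-1$ vertices and at most $2(i-1)$ groups. By $(*)$, some arc $e_i$ lies outside all these groups and is covered by none of these vertices. By the claim, $I_{e_i}$ is disjoint from every earlier $I_{e_j}$.

Thus every vertex of $I$ touches at most one of the $k$ underlying edges. This contradicts rigidity. ∎

**Theorem 8.** *Fix $s\ge0$. Given an $H_s$-free graph $G$ and $T\subseteq V$, one can compute in polynomial time a family $\mathcal S$ of vertex sets such that:*

- *every feasible set is contained in a member of $\mathcal S$;*
- *for each $S\in\mathcal S$, either $G[S]$ is $P_6$-free or $S\cap T$ is independent.*

*Proof.* For $s=0$, take $\mathcal S=\{V\}$. Let $s\ge1$, $k=2s+5$ and $c=(2k+1)^3$.

For each $\mathbf e\in E^k$, include in $\mathcal S$ the family computed inductively for $G[\Lambda(\mathbf e)]$ and $T\cap\Lambda(\mathbf e)$. This is possible by Lemma 3, and it takes care of all feasible sets that are not $k$-rigid.

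Next apply Theorem 2 to $G[T]$. Enumerate every set $W$ in the resulting family, every union $\Omega$ of at most $c$ members of $\mathcal F(G[W])$, and every $Z\subseteq V$ with $|Z|\le2c$. Let $J$ be the set of isolated vertices of $G[W\setminus\operatorname{Del}(\Omega,Z)]$, and include $J\cup U$ in $\mathcal S$. Its intersection with $T$ is the independent set $J$. All this takes polynomial time.

Let $I$ be a $k$-rigid feasible set. Since $I\cap T$ is independent, it lies in one of the sets $W$. Let $\mathcal E$ consist of the arcs $(a,b)$ with $a\in W$ and $b\in I\cap T$. For these arcs $a\notin I$, and $I$ $2k$-controls $\mathcal E$ by Lemma 7.

Apply Lemma 6 with $I_0=I\cap T$. For one of the enumerated pairs $(\Omega,Z)$, the set $X=W\setminus\operatorname{Del}(\Omega,Z)$ contains $I\cap T$ and contains no neighbour of a vertex of $I\cap T$. For this choice $I\cap T\subseteq J$, and hence $I\subseteq J\cup U$. ∎

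## 6. The $P_6$-free case

**Theorem 9.** *A maximum-weight feasible set in a $P_6$-free graph can be found in polynomial time.*

Throughout this section $G$ is $P_6$-free and has $n$ vertices. Scale the weights to integers, and replace the weight $w_i$ of the $i$-th vertex by $2^nw_i+2^{i-1}$. An optimum for the new weights is an optimum for the old ones. We may therefore assume that the weight function $w$ is positive and that distinct vertex sets have distinct weights.

Let $I$ be the unique maximum-weight feasible set. A *blob* is a nonempty connected feasible set, that is, a single vertex or a connected subset of $U$. The components of $G[I]$ are blobs. A component is *nontrivial* if it has at least two vertices, in which case it lies in $U$.

We will compute a polynomial-size family of blobs that includes all components of $G[I]$.

### 6.1 Assembling blobs

Let $\mathcal B$ be a family of blobs and let $P\subseteq V$. Define $\operatorname{best}(\mathcal B,P)$ to be the heaviest union of pairwise anticomplete members of $\mathcal B$ contained in $P$. This set is feasible.

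**Lemma 10.** *The set $\operatorname{best}(\mathcal B,P)$ can be computed in time polynomial in $|\mathcal B|$ and the input size. If $N(P)\cap I=\emptyset$ and every component of $G[I\cap P]$ belongs to $\mathcal B$, then $\operatorname{best}(\mathcal B,P)=I\cap P$.*

*Proof.* Form a graph on the members of $\mathcal B$ contained in $P$. Join two members when they are not anticomplete, and give $B$ the weight $w(B)$. We must solve MWIS in this graph.

As observed in [9], this graph is $P_6$-free. Suppose that $B_1,\dots,B_6$ form an induced path. Their union is connected in $G$, and $B_i$ is anticomplete to $B_j$ whenever $|i-j|\ge2$. A shortest path from $B_1$ to $B_6$ inside the union is then an induced path of $G$ with at least six vertices, a contradiction. So Fact A applies.

For the second statement, $I\cap P$ is one of the unions considered. A heavier one could replace $I\cap P$ in $I$, because $P$ is anticomplete to $I\setminus P$. This would contradict optimality. ∎

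### 6.2 Recovering a component from a bipartite graph

Given $U'\subseteq U$ and $X\subseteq T$, define a weighted bipartite graph $\Gamma(U',X)$ as follows.

- One side is $U'$, with weights $w$.
- The other side consists of the components $Q$ of $G[X]$. The weight $\alpha(Q)$ is the maximum weight of an independent subset of $Q$.
- A vertex $u\in U'$ is adjacent to $Q$ if it has a neighbour in $Q$.

Compute a maximum-weight independent set of $\Gamma(U',X)$, and let $Y(U',X)$ be its intersection with $U'$. By Fact A this takes polynomial time. The components of $G[Y(U',X)]$ are blobs.

**Lemma 11.** *Let $C$ be a component of $G[I]$. Suppose that:*

- **(E1)** *$C\subseteq U'$;*
- **(E2)** *every vertex of $I\cap T$ with a neighbour in $U'$ belongs to $X$;*
- **(E3)** *every component of $G[X]$ with a neighbour in $C$ is anticomplete to $I\setminus C$;*
- **(E4)** *no component of $G[X]$ that meets $I$ has a neighbour in $I\cap U'$.*

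*Then $C$ is a component of $G[Y(U',X)]$.*

*Proof.* Write the computed optimum of $\Gamma=\Gamma(U',X)$ as $Y\cup\mathcal Q$, where $Y=Y(U',X)$. Extend $\alpha$ additively to sets of components. It suffices to prove $C\subseteq Y\subseteq I$.

Suppose that $\Delta=Y\setminus I$ is nonempty. Let $\mathcal Q_1$ be the set of components of $G[X]$ that meet $I$ and have a neighbour in $\Delta$. It is disjoint from $\mathcal Q$. By (E4), the set $(Y\setminus\Delta)\cup\mathcal Q\cup\mathcal Q_1$ is independent in $\Gamma$. Hence
$$w(\Delta)\ \ge\ \alpha(\mathcal Q_1)\ \ge\ \sum_{Q\in\mathcal Q_1}w(I\cap Q).$$
By (E2), the set $(I\setminus\bigcup\mathcal Q_1)\cup\Delta$ is feasible. It differs from $I$ and has weight at least $w(I)$, a contradiction. Thus $Y\subseteq I$.

Suppose that $\Delta'=C\setminus Y$ is nonempty. Let $\mathcal Q_2$ be the set of members of $\mathcal Q$ with a neighbour in $\Delta'$. By (E1), the set $Y\cup\Delta'\cup(\mathcal Q\setminus\mathcal Q_2)$ is an independent set of $\Gamma$. Hence $\alpha(\mathcal Q_2)\ge w(\Delta')$.

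Every $Q\in\mathcal Q_2$ is anticomplete to $C\cap Y$, and by (E3) also to $I\setminus C$. So adding to $I\setminus\Delta'$ a maximum-weight independent subset of each $Q\in\mathcal Q_2$ gives a feasible set. It differs from $I$ and has weight at least $w(I)$, again a contradiction. Thus $C\subseteq Y$. ∎

### 6.3 Components with a dominating edge

In the next two lemmas, $C$ is a nontrivial component of $G[I]$ and $R=V\setminus N[C]$. Note that $N(C)\cap I=\emptyset$ and $I\setminus C\subseteq R$.

**Lemma 12.** *The set $C$ $1$-controls the set of all arcs $(a,b)$ with $a\in N(C)$ and $b\in R$.*

*Proof.* Fix a grouping. Let $K$ be an inclusion-minimal nonempty connected subset of $C$ that covers all groups. If $|K|=1$, we are done.

Otherwise choose $z\in K$ such that $K\setminus\{z\}$ is connected. By minimality, some group contains an arc $(a,b)$ with $N(a)\cap K=\{z\}$. We claim that $z$ covers all other groups.

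Suppose that an arc $(a',b')$ in another group is not covered by $z$. Then $a$ and $a'$ are nonadjacent and have no common neighbour in $K$. So a shortest path between them in $G[K\cup\{a,a'\}]$ has at least four vertices. Adding $b$ and $b'$ at its ends gives an induced path with at least six vertices, a contradiction. ∎

**Lemma 13.** *Let $M$ be the set of vertices of $N(C)$ that are mixed on some component of $G[I]$ other than $C$. There is a set $Z_0\subseteq I$ with $|Z_0|\le4$ and $M\subseteq N(Z_0)$.*

*Proof.* Choose $p\in C$ and put $M'=M\setminus N(p)$. We may assume $M'\ne\emptyset$.

For each $a\in M'$ there is an induced path $b'\,b\,a$ with $b,b'\in I\setminus C$. Continuing it by a shortest path from $a$ to $p$ in $G[C\cup\{a\}]$ gives an induced path, which has at most five vertices. Hence $a$ has a neighbour in $N(p)\cap C$.

Let $K\subseteq N(p)\cap C$ be inclusion-minimal with $M'\subseteq N(K)$. Choose $c\in K$ and $a\in M'$ with $N(a)\cap K=\{c\}$. Let $b,b'$ be as above for this $a$. We show that $Z_0=\{p,c,b,b'\}$ works.

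Otherwise some $a'\in M'$ has no neighbour in $Z_0$. Let $c'\in K$ be a neighbour of $a'$. Then $c'\ne c$, so $ac'\notin E$. One of the following is an induced $P_6$:

- $b'\,b\,a\,a'\,c'\,p$, if $aa'\in E$;
- $b'\,b\,a\,c\,c'\,a'$, if $aa'\notin E$ and $cc'\in E$;
- $b'\,b\,a\,c\,p\,c'$, if $cc'\notin E$.

This is a contradiction. ∎

A *dominating edge* of $C$ is an edge $pq$ of $G[C]$ with $C\subseteq N[\{p,q\}]$.

**Lemma 14.** *One can compute in polynomial time a family $\mathcal B_0$ of blobs that includes all singletons and every component of $G[I]$ that has a dominating edge.*

*Proof.* Start with all singletons. Enumerate every edge $pq$, every union $\Omega$ of at most $8$ members of $\mathcal F(G)$, and all sets $Z,Z_0\subseteq V$ with $|Z|\le16$ and $|Z_0|\le4$. Put
$$U'=U\cap N[\{p,q\}],\qquad X=T\setminus\bigl(\operatorname{Del}(\Omega,Z)\cup N(Z_0)\bigr),$$
and add all components of $G[Y(U',X)]$ to the family. This takes polynomial time.

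Let $C$ be a component of $G[I]$ with a dominating edge $pq$. Then $I\cap U'=C$, which gives (E1).

Let $I_0$ consist of one vertex from each component of $G[I]$ other than $C$. It is independent, and $I\cap T\subseteq I_0\subseteq R$. Apply Lemma 6 with $W=V$, $m=1$ and the arcs of Lemma 12 to obtain $\Omega$ and $Z$. Take $Z_0$ from Lemma 13.

For these choices $I\cap T\subseteq X$, by Lemma 6(1) and because $Z_0\subseteq I$. So (E2) holds.

Let $a\in X\cap N(C)$. By Lemma 6(2), $a$ has no neighbour in $X\cap R$ and none in $I_0$. Since $X\cap C=\emptyset$, all its neighbours in $X$ therefore lie in $N(C)$. By the choice of $Z_0$, it is not mixed on any component of $G[I]$ other than $C$. Each such component contains a vertex of $I_0$, so $a$ has no neighbour in $I\setminus C$.

It follows that a component of $G[X]$ with a neighbour in $C$ lies inside $N(C)$ and is anticomplete to $I\setminus C$. This gives (E3). Such a component is disjoint from $I$, which gives (E4) because $I\cap U'=C$. By Lemma 11, $C$ is added to the family. ∎

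### 6.4 The remaining components

For a component $C$ of $G[I]$, define its *interior* by
$$\operatorname{int}(C)=\{x\in V:\ N[x]\subseteq N[C]\}.$$
Again put $R=V\setminus N[C]$. Let $A$ be the set of vertices of $N(C)$ that have a neighbour in $R$. Then $V$ is the disjoint union of $\operatorname{int}(C)$, $A$ and $R$. Also $C\subseteq\operatorname{int}(C)$, and $\operatorname{int}(C)$ is anticomplete to $R$.

Every component $D$ of $G[R]$ meets $I$. Otherwise, since $N(D)\subseteq N(C)$ is disjoint from $I$, any vertex of $D$ could be added to $I$. Fix a *representative* $d_D\in D\cap I$, chosen in $T$ whenever $D\cap I\cap T\neq\emptyset$.

**Lemma 15.** *Let $C$ be a nontrivial component of $G[I]$ with no dominating edge. There are a nonempty set $Z\subseteq C$ with $|Z|\le3$ and a set $L$ of at most one representative such that $A\subseteq N(Z\cup L)$.*

*Proof.* The complement of $G[C]$ is connected, since an edge joining two of its components would be a dominating edge. By Fact B, the maximal proper modules of $G[C]$ partition $C$. Choose an edge $pq$ joining two of them. No proper module of $G[C]$ contains both $p$ and $q$.

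We can therefore order $C$ greedily as $v_1=p,\ v_2=q,\ v_3,\dots$ so that each $v_i$ with $i\ge3$ is mixed on $C_{i-1}$, where $C_i=\{v_1,\dots,v_i\}$. Every $C_i$ is connected.

Put $A'=A\setminus N(\{p,q\})$. If $A'=\emptyset$, take $Z=\{p,q\}$ and $L=\emptyset$.

Otherwise, for $a\in A'$ let $\varphi(a)\ge3$ be the least $i$ with $av_i\in E$. Since $v_{\varphi(a)}$ is mixed on $C_{\varphi(a)-1}$, there is an induced path
$$a\ v_{\varphi(a)}\ x\ x'\qquad\text{with }x,x'\in C_{\varphi(a)-1}.\tag{1}$$
Consequently no vertex of $A'$ is mixed on a component of $G[R]$, since an edge of that component would extend (1) to an induced $P_6$.

Choose $a\in A'$ with $\varphi(a)$ maximum, and put $c=v_{\varphi(a)}$. Let $D$ be a component of $G[R]$ containing a neighbour of $a$, and put $d=d_D$. Then $ad\in E$. We show that $Z=\{p,q,c\}$ and $L=\{d\}$ work.

Suppose that $a'\in A'$ is adjacent to neither $c$ nor $d$. Then $\varphi(a')<\varphi(a)$. Let $a'\,c'\,x\,x'$ be the path (1) for $a'$. The vertex $a$ has no neighbour in $\{c',x,x'\}$.

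Let $d'\in R$ be a neighbour of $a'$. Since $a'$ is not mixed on $D$ and is not adjacent to $d$, we have $d'\notin D$. So $d$ and $d'$ are distinct and nonadjacent. There are three cases.

- If $aa'\in E$, then $d\,a\,a'\,c'\,x\,x'$ is an induced $P_6$.
- If $aa'\notin E$ and $ad'\in E$, then $a\,d'\,a'\,c'\,x\,x'$ is an induced $P_6$.
- Suppose that $aa',ad'\notin E$. The only neighbour of $a$ in $C_{\varphi(a)}$ is $c$, and $a'c\notin E$. So a shortest path from $a$ to $a'$ in $G[C_{\varphi(a)}\cup\{a,a'\}]$ has at least four vertices. Adding $d$ and $d'$ gives an induced path with at least six vertices.

Each case is a contradiction. ∎

Starting from the family $\mathcal B_0$ of Lemma 14, we compute families of blobs $\mathcal B_0\subseteq\mathcal B_1\subseteq\dots\subseteq\mathcal B_n$.

**Round $j$.** Initialise $\mathcal B_j=\mathcal B_{j-1}$. For every pair $Z,L\subseteq V$ with $|Z|\le3$ and $|L|\le1$, do the following.

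1. Call a component of $G-N[Z\cup L]$ *small* if it has fewer than $j$ vertices. Let $F$ be the union of the components that are not small.
2. Put
$$U'=U\setminus N[L\cup F],\qquad X=T\cap\bigcup_{P\text{ small}}\operatorname{best}(\mathcal B_{j-1},P).$$
3. Add all components of $G[Y(U',X)]$ to $\mathcal B_j$.

Each round adds $O(n^5)$ blobs, regardless of the size of $\mathcal B_{j-1}$. Thus $|\mathcal B_n|\le|\mathcal B_0|+O(n^6)$. By Lemma 10, all rounds together take polynomial time.

**Lemma 16.** *For $0\le j\le n$, the family $\mathcal B_j$ includes every component $C$ of $G[I]$ with $|\operatorname{int}(C)|\le j$.*

*Proof.* We use induction on $j$. The case $j=0$ is vacuous.

Let $j\ge1$ and $|\operatorname{int}(C)|\le j$. By Lemma 14, we may assume that $C$ is nontrivial and has no dominating edge. Consider the pair $(Z,L)$ from Lemma 15 in round $j$. We verify the hypotheses of Lemma 11.

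Since $A\subseteq N(Z\cup L)$, every component of $G-N[Z\cup L]$ lies in $\operatorname{int}(C)\setminus Z$ or in $R$. Those of the first kind are small, as $Z$ is a nonempty subset of $\operatorname{int}(C)$. Hence $L\cup F\subseteq R$, which gives **(E1)**.

The set $X$ is independent, being the intersection of $T$ with a union of pairwise anticomplete feasible sets. So the components of $G[X]$ are single vertices, and **(E4)** follows from the feasibility of $I$.

A vertex of $X$ with a neighbour in $C$ lies in $N(C)\setminus A$. It therefore has no neighbour in $R\supseteq I\setminus C$. This gives **(E3)**.

For **(E2)**, let $t\in I\cap T$ have a neighbour in $U'$. By the definition of $U'$, we have $t\notin L\cup F$. Also $t\notin Z$ because $Z\subseteq U$, and $t\notin N(Z\cup L)$ because $Z\cup L\subseteq I$. So $t$ lies in a small component $P$. Since $t\in R$, this component is contained in some component $D$ of $G[R]$. Note that $P$ is anticomplete to $Z\cup L$, and that every vertex of $N(P)$ has a neighbour in $Z\cup L$.

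We claim that $N(P)\cap I=\emptyset$. Suppose that $y\in N(P)\cap I$. Since $P\subseteq R$, we have $y\notin C$. Hence $y\in R$, and so $y\in D$. The vertex $y$ has no neighbour in $Z\subseteq C$, so $L=\{d\}$ with $yd\in E$. As $d\in R$, it follows that $d\in D$, and therefore $d=d_D$. Since $t\in D\cap I\cap T$, this representative was chosen in $T$. The edge $yd$ now contradicts the feasibility of $I$, proving the claim.

Consequently each component $C'$ of $G[I\cap P]$ is a component of $G[I]$. Moreover, $\operatorname{int}(C')\subseteq P$. Indeed, a vertex of $N[C']\setminus P$ lies in $N(P)$, so it has a neighbour in $Z\cup L$, and $Z\cup L$ is disjoint from $N[C']$.

Thus $|\operatorname{int}(C')|\le|P|\le j-1$, and $C'\in\mathcal B_{j-1}$ by induction. Lemma 10 gives $\operatorname{best}(\mathcal B_{j-1},P)=I\cap P$. Hence $t\in X$, which proves (E2).

By Lemma 11, $C\in\mathcal B_j$. ∎

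**Proof of Theorem 9.** By Lemma 16, $\mathcal B_n$ includes every component of $G[I]$. By Lemma 10, $I=\operatorname{best}(\mathcal B_n,V)$, and this set can be computed in polynomial time. ∎

## 7. Proof of Theorem 1

Suppose that $H$ is an induced subgraph of $H_s$. Every $H$-free graph is then $H_s$-free. Compute the family $\mathcal S$ of Theorem 8. For each $S\in\mathcal S$, find a maximum-weight feasible subset of $S$ as follows.

- If $G[S]$ is $P_6$-free, apply Theorem 9 to $G[S]$ and $T\cap S$.
- If $S\cap T$ is independent, delete from $G[S]$ all edges with both ends in $U$. The resulting graph is bipartite, and its independent sets are exactly the feasible subsets of $S$. Solve MWIS in it.

Every feasible set lies in some member of $\mathcal S$, so the heaviest set found is optimal. Its complement is a minimum-weight $T$-vertex cover.

Now suppose that $H$ is not an induced subgraph of any $H_s$. If $H$ had no cycle and no induced claw, it would be a disjoint union of paths. If it also had no induced $2P_3$, at most one of these paths would have three or more vertices. That path would have at most six vertices, because $P_7$ contains an induced $2P_3$. Then $H$ would be an induced subgraph of some $H_s$. So $H$ contains a cycle, an induced claw or an induced $2P_3$, and Fact C gives NP-completeness. ∎

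**Remarks.** The degree of the polynomial depends on $s$, and we have not tried to optimise it. The algorithm uses the edges of $G$ inside $V\setminus T$, which are part of the input. We make no claim about the partitioned probe model [14], in which those edges are hidden.
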